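\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{propo}{Proposition}[section]
\newtheorem{lemma}[propo]{Lemma}
\newtheorem{corol}[propo]{Corollary}
\newtheorem{theor}[propo]{Theorem}
\numberwithin{equation}{section}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\GC}{\mathcal{G}}
\newcommand{\XC}{\mathcal{X}}
\newcommand{\SSS}{{\sf S}}
\newcommand{\AAA}{{\sf A}}
\newcommand{\lam}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\gam}{\gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\om}{\varpi}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}

\begin{document}

\title[Uniform Representation Growth]
{Representation Growth in Positive Characteristic, Uniformly in the Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

The representation growth of a group is measured by the number $R_n$ of its
irreducible representations of degree at most $n$. For a complex simple Lie
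group with Coxeter number $h$, the degree of growth is $2/h$ by \cite{LL}, and
bounds independent of the group are given in \cite{GLM}. The modular problem
was taken up by Guralnick, Larsen and Tiep. Their main theorem
\cite[Theorem 1.1]{GLT} bounds the number of restricted irreducible
representations of a simple algebraic group in characteristic $p$ by $n^{3.8}$
in type $A$, by $n^{2.5}$ in the other types, and by $n$ if $p=2$. It also
gives the bound $n^{2.5}$ for covers of symmetric and alternating groups.
See \cite{FZ} for a recent use of the bounds for algebraic groups, and
\cite{Lu,Ma,KMT} for results on small degrees. Here we determine the size of
$\log R_n$ when the rank, the characteristic and $n$ all vary.

Throughout, $\FF$ is an algebraically closed field of characteristic $p>0$.
The constants implied by $O$, $\ll$, $\gg$, $\asymp$ are absolute. Asymptotic
statements hold along every sequence of groups, primes and real numbers
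$n\geq1$ satisfying the stated conditions; in particular they are uniform in
$p$. We put
$$\ell:=\log n,\qquad c_p:=\pi\sqrt{\frac23\Bigl(1-\frac1p\Bigr)},\qquad
m:=\frac{2\ell}{\log(r^2/\ell)}\quad(0<\ell<r^2),$$
$$\Psi(\ell):=\begin{cases}
\sqrt{\ell/\log(er^2/\ell)}&\text{if }0<\ell\leq r^2,\\
\min(\ell/r,\ r\log p)&\text{if }\ell>r^2.\end{cases}$$

Our first result concerns algebraic groups.

\begin{theor}\label{main1}
Let $\GC$ be a simple, simply connected algebraic group over $\FF$, of rank $r$
and Coxeter number $h$. Let $R_n(\GC)$ count its restricted irreducible
representations of degree at most $n$.

{\rm (i)} Whenever $R_n(\GC)>1$, we have $\log R_n(\GC)\asymp\Psi(\ell)$.

{\rm (ii)} If $\ell/\log 2r\to\infty$ and $\ell/r^2\to0$, then
$$\log R_n(\GC)\sim c_p\sqrt{\kappa m},$$
where $\kappa=2$ in type $A$ and $\kappa=1$ otherwise.

{\rm (iii)} For all $n\geq1$,
$$\log R_n(\GC)=\min(2\ell/h,\ r\log p)+O\bigl(\sqrt{\ell\log 2r}\bigr).$$
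If $\ell/(r^2\log2r)\to\infty$, then $\log R_n(\GC)\sim\min(2\ell/h,\ r\log p)$.
\end{theor}

For the covers of $\SSS_r$ and $\AAA_r$, whose irreducible representations
all have degree at most $\sqrt{r!}$, a single formula suffices.

\begin{theor}\label{main2}
Let $G$ be $\SSS_r$, $\AAA_r$, or a covering group of one of them, with
$r\geq5$. Let $R_n(G)$ count its irreducible representations over $\FF$ of
degree at most $n$. If $n\leq\sqrt{r!}$ and $\ell/\log r\to\infty$, then
$$\log R_n(G)\sim c_p\sqrt m.$$
Moreover, the maximum over all $r$ and $G$ satisfies, as $n\to\infty$,
$$\max_G\log R_n(G)\sim
2\pi\sqrt{\frac{p-1}{3p}\cdot\frac{\log n}{\log\log n}}.$$
\end{theor}

For comparison, \cite[Corollary 5.2]{GLT} gives
$\log R_n(\SSS_r)\ll\sqrt{\log n}$. Theorem \ref{main1} also identifies the
exponents that should replace $3.8$ and $2.5$.

\begin{corol}\label{expo}
{\rm (i)} For all $\GC$, $p$ and $n\geq3$,
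$$R_n(\GC)\leq n^{2/h}\exp\bigl(O(\sqrt{\log n\log\log n})\bigr).$$

{\rm (ii)} There is an absolute $r_0$ such that, for $r\geq r_0$ and all $p$
and $n$,
$$R_n(\SL_{r+1}(\FF))\leq n^{\log3/\log(r+1)},$$
with equality at $n=r+1$. In types $B_r$, $C_r$, $D_r$, the least $s$ such
that $R_n(\GC)\leq n^s$ for all $n$ is $(\log2+o(1))/\log r$ as $r\to\infty$.
\end{corol}

For finite groups of Lie type we can count all representations in the
defining characteristic, restricted or not.

\begin{corol}\label{finite}
Let $G=\GC(\FF_q)$ for some $\FF_q$-structure on $\GC$, where $q=p^f$. Let
$d_0$ be the least degree of a nontrivial irreducible $\FF G$-module. If
$n\geq d_0$ and $j:=\min(f,\lfloor\ell/\log d_0\rfloor)$, then the number
$R_n(G)$ of irreducible $\FF G$-modules of degree at most $n$ satisfies
$$\log R_n(G)\asymp\log\binom fj+j\,\Psi(\ell/j).$$
\end{corol}

The main difficulty is the lack of a substitute for Weyl's formula. In type
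$A$, the dimension bounds of \cite{GLT} count weights without multiplicity,
and in large rank this loses most of the module. Our key step is Theorem
\ref{char}, a lower bound for weight multiplicities that holds in every
characteristic. Its proof applies Strassen's degeneration of matrix
multiplication to a diagonal tensor \cite{St} inside a product of leading
principal minors. (Antidiagonal terms of such products also appear in
\cite{Kn}.) The comparison of weights with partitions comes from \cite{GLT},
and the use of product bounds for the zeta function from \cite{GLM}. The
proof of Theorem \ref{main1}(iii) uses the leading terms of Shapovalov's form
\cite{Sh}.

Two things are not done here. For $\ell$ between the orders $r^2$ and
$r^2\log r$, we obtain the order of magnitude of $\log R_n(\GC)$ but no
asymptotic formula. Also, we do not compute the implied constants, so for
small $n$ and $r$ our results do not replace the explicit bounds of \cite{GLT}.

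\section{Type A}

We write $L(\lam)$ for the irreducible module with highest weight $\lam$.
Under a Levi subgroup containing the fixed maximal torus, a highest weight
vector of $L(\lam)$ generates a module that maps onto the irreducible module
with the same highest weight. We use this without further comment.

\subsection{A lower bound for weight multiplicities}
Let $\lam=(\lam_1\geq\dots\geq\lam_d\geq0)$ be a weight of $\GL_d(\FF)$. Put
$a_i:=\lam_i-\lam_{i+1}$, with $\lam_{d+1}:=0$, and
$\chi_\lam(x):=\sum_\nu\dim L(\lam)_\nu\,x^\nu$. For $E\subseteq\{1,\dots,d\}$,
let $\sigma_a(E)$ be the sum of all monomials of degree $a$ in the $x_e$,
$e\in E$. Define the $i$-element set
$$U_i:=\{1-i,\ 3-i,\ \dots,\ i-1\}.$$

\begin{theor}\label{char}
Let $k\geq1$, and let $E_u$, $-k\leq u\leq k$, be pairwise disjoint nonempty
subsets of $\{1,\dots,d\}$. Choose $e_u\in E_u$ for each $u\in U_{k+1}$, and let
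$J$ be the complement in $\{1,\dots,d\}$ of these $k+1$ elements. Put
$\bar\lam:=(\lam_{k+2},\dots,\lam_d)$. If $a_1,\dots,a_k<p$, then,
coefficient by coefficient,
$$\chi_\lam(x)\geq\prod_{i=1}^k\prod_{u\in U_i}\sigma_{a_i}(E_u)\cdot
\prod_{u\in U_{k+1}}x_{e_u}^{\lam_{k+1}}\cdot\chi_{\bar\lam}(x_J).$$
\end{theor}

\begin{proof}
1) By the \emph{rank} of a polynomial in two sets of variables $y,z$ we mean
the rank of its coefficient matrix, whose rows are indexed by the monomials in
$y$ and whose columns are indexed by the monomials in $z$.

Let $\Delta_i$ be the leading principal $i\times i$ minor, and let
$f_\lam:=\prod_{i=1}^d\Delta_i^{a_i}$. Let $v$ be a highest weight vector of
$L(\lam)$, and let $v^*$ be the linear form that sends $v$ to $1$ and kills the
other weight spaces. Then $f_\lam(g)=v^*(gv)$, since both sides are polynomials
in $g$ and they agree on the big cell. Write $x$ for
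$\mathrm{diag}(x_1,\dots,x_d)$ and $\pi_\nu$ for the projection onto
$L(\lam)_\nu$. For $d\times d$ matrices $P,Q$ we get
$$f_\lam(PxQ)=\sum_\nu x^\nu\,v^*(P\pi_\nu Qv).$$
Suppose that the entries of $P$ are polynomials in $y$ and those of $Q$ are
polynomials in $z$, over an extension field of $\FF$. Then the coefficient of
$x^\nu$ has rank at most $\dim L(\lam)_\nu$. Equality holds if the entries are
independent variables, because the translates of $v$ span $L(\lam)$ and those
of $v^*$ span its dual.

2) Let $\eps$ be a further indeterminate. For $s,t\leq k+1$ and $e\in E_u$ put
$$P_{se}:=\eps^{(u-2s+k+2)^2}y_{se},\qquad Q_{et}:=\eps^{(u+2t-k-2)^2}z_{et},$$
with one exception. If the exponent of $\eps$ is $0$, which forces
$u\in U_{k+1}$, we replace the variable by $1$ if $e=e_u$ and by $0$ otherwise.
For $s,t>k+1$ and $e\in J$ put $P_{se}:=y_{se}$ and $Q_{et}:=z_{et}$; these
entries form generic square matrices $\bar P,\bar Q$. All other entries are $0$.

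At $\eps=0$ the matrix $PxQ$ is block diagonal. Its first block is antidiagonal
with entries $x_{e_u}$, and its second block is $\bar Px_J\bar Q$. So for
$i\geq k+1$, with $\Delta_0:=1$,
$$\Delta_i(PxQ)\equiv\pm\prod_{u\in U_{k+1}}x_{e_u}\cdot
\Delta_{i-k-1}(\bar Px_J\bar Q)\pmod\eps.$$

Now let $i\leq k$ and $c:=k+1-i$. For $s,t\leq i$ and $e\in E_u$, the exponent
of $\eps$ in $P_{se}Q_{et}$ equals
$$(u-2s+i+1)^2+(u+2t-i-1)^2+4c(i+1-s-t)+2c^2.$$
The third summand adds up to $0$ along the graph of any permutation of
$\{1,\dots,i\}$. The two squares vanish together exactly when $s+t=i+1$ and
$u=s-t$. In that case the exponents in $P_{se}$ and $Q_{et}$ both equal
$c^2\neq0$, so the exception above does not apply. Hence
$$\eps^{-2ic^2}\Delta_i(PxQ)\equiv\pm\prod_{s+t=i+1}\phi_{st}\pmod\eps,
\qquad\phi_{st}:=\sum_{e\in E_{s-t}}y_{se}x_ez_{et}.$$
Here $s-t$ runs through $U_i$.

3) Dividing $f_\lam(PxQ)$ by a suitable power of $\eps$ and then setting
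$\eps=0$, we therefore obtain
\begin{equation}\label{limit}
\pm\prod_{s+t\leq k+1}\phi_{st}^{\,a_{s+t-1}}\cdot
\prod_{u\in U_{k+1}}x_{e_u}^{\lam_{k+1}}\cdot f_{\bar\lam}(\bar Px_J\bar Q).
\end{equation}
Specialization does not increase rank. So by 1), applied over $\FF(\eps)$, the
coefficient of $x^\nu$ in (\ref{limit}) has rank at most $\dim L(\lam)_\nu$.

No variable $y_{se}$ or $z_{et}$ occurs in two of the $\phi_{st}$, since $e$
determines $s-t$. None occurs both in some $\phi_{st}$ and in $\bar P$ or
$\bar Q$. As $a_1,\dots,a_k<p$, all multinomial coefficients in the expansion
of the first product in (\ref{limit}) are nonzero. Distinct terms of this
expansion have distinct monomials in $y$ and distinct monomials in $z$, and
their monomials in $x$ add up to $\prod_i\prod_u\sigma_{a_i}(E_u)$. Thus the
coefficient matrix belonging to $x^\nu$ is block diagonal, with one block for
each term. By the equality case of 1), applied to $\bar\lam$, its rank is the
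coefficient of $x^\nu$ on the right side of the asserted inequality.
\end{proof}

\subsection{Dimension bounds}
Assume now that $a_1,\dots,a_{d-1}<p$, and put
$\delta_j:=\log\dim L(\lam_{j+1},\dots,\lam_d)\geq0$. Apply Theorem \ref{char}
to $\GL_{d-j}$ with all $|E_u|=B+1$, and set $x=1$. This gives
\begin{equation}\label{window}
\delta_j-\delta_{j+k+1}\geq\sum_{i=1}^k i\log\binom{a_{j+i}+B}{B}
\quad\text{if }(2k+1)(B+1)\leq d-j.
\end{equation}

For $x\geq0$ and $y>0$ let
$$\eta(x,y):=x\log(1+y/x)+y\log(1+x/y),\qquad\eta(0,y):=0.$$
This function is symmetric, increasing in each variable, and homogeneous of
degree $1$. For integers $a\geq0$ and $b\geq1$,
\begin{equation}\label{binom}
\tfrac12\eta(a,b)\leq\log\binom{a+b}{b}\leq\eta(a,b)\leq2\sqrt{ab}.
\end{equation}

\begin{propo}\label{typeA}
$\log\dim L(\lam)\gg\sum_{i=1}^{d-1}\eta\bigl(\min(i,d-i)\,a_i,\ d\bigr)$.
\end{propo}

\begin{proof}
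Restriction to $\SL_2$ gives $\dim L(\lam)\geq a_i+1$ for $i<d$, which settles
the case $d<24$. Let $d\geq24$. By duality it suffices to bound the sum over
$i\leq d/2$.

Let $q\leq d/24$ be a power of $2$, and let $0\leq j\leq d/2$. Take $k=3q-1$ and
$B=\lfloor d/24q\rfloor\geq d/48q$. Then $(2k+1)(B+1)\leq12qB\leq d/2$. Keeping
only the terms of (\ref{window}) with $i\geq q$, we get
\begin{equation}\label{window2}
\delta_j-\delta_{j+3q}\geq\frac12\sum_{i=j+q}^{j+3q-1}\eta(qa_i,\ d/48).
\end{equation}
Let $q_0>d/48$ be the largest admissible $q$. First use (\ref{window2}) with
$j=q-1$ for $q=1,2,4,\dots,q_0$. The left sides add up to at most
$\delta_0+\delta_1\leq2\delta_0$. The ranges $2q-1\leq i\leq4q-2$ cover all
$i\leq q_0$, and $q\geq i/4$ in each of them.

Next use (\ref{window2}) with $q=q_0$ and the at most $24$ multiples $j$ of
$q_0$ in $[0,d/2]$. These ranges cover $q_0\leq i\leq d/2$, where
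$q_0\geq i/24$. Altogether
$\sum_{i\leq d/2}\eta(ia_i,d)\leq96\cdot26\,\delta_0$.
\end{proof}

\section{Other simple algebraic groups}

Let $\GC$ be as in Theorem \ref{main1}, of any type. Number its simple roots
$\al_i$ and fundamental weights $\om_i$ as in Bourbaki. There are $N=rh/2$
positive roots. Let $X_\al,Y_\al$ ($\al>0$) be Chevalley root vectors in the Lie
algebra $\mathfrak g$, and let $H_\al=[X_\al,Y_\al]$. As $\GC$ is simply
connected, the $H_{\al_i}$ form a basis of the Lie algebra $\mathfrak h$ of the
maximal torus. Put
$$w_i:=\min(i,r+1-i)\ \text{ in type }A,\qquad w_i:=i\ \text{ otherwise}.$$
In this section and the next, $\lam=\sum a_i\om_i$ is a restricted weight.

\begin{propo}\label{all}
There are positive roots $\beta_1,\dots,\beta_r$, with $\beta_i=\al_i$ for $i<r$
and also $\beta_r=\al_r$ in type $A$, such that the $H_{\beta_i}$ form a basis
of $\mathfrak h$ and the following holds. Let $b_i\in\{0,\dots,p-1\}$ be the
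residue of $\langle\lam,\beta_i^\vee\rangle$ modulo $p$. Then, for an absolute
constant $C$ and every real $k$ with $1\leq k\leq r$,
\begin{equation}\label{coarse}
\sum_{i=1}^r\log\Bigl(1+\frac{w_ib_i}{k}\Bigr)\leq
\frac{C\log\dim L(\lam)}{k\log(er/k)}.
\end{equation}
\end{propo}

Note that $b=(b_1,\dots,b_r)$ determines $\lam$.

\begin{proof}
1) We first show that
\begin{equation}\label{eta}
\log\dim L(\lam)\gg\sum_{i=1}^r\eta(w_ib_i,r).
\end{equation}
In type $A$ this is Proposition \ref{typeA}. If $r\leq8$, take $\beta_r=\al_r$
and use $\dim L(\lam)\geq a_i+1$. So let $\GC$ be of type $B$, $C$ or $D$ with
$r\geq9$. Proposition \ref{typeA}, applied to the subgroup $\SL_r$ with simple
roots $\al_1,\dots,\al_{r-1}$, accounts for the terms with $i\leq3r/4$.

Put $t:=\lfloor r/2\rfloor$ and $\beta:=\epsilon_t+\epsilon_r$, in the usual
coordinates. The successive differences in the list
$\epsilon_1,\dots,\epsilon_t,-\epsilon_r,\dots,-\epsilon_{t+1}$ are the positive
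roots
$$\al_1,\dots,\al_{t-1},\ \beta,\ \al_{r-1},\dots,\al_{t+1}.$$
They are the simple roots of a second Levi subgroup of type $A_{r-1}$. In this
list, $\beta$ and the $\al_i$ with $3r/4<i<r$ occupy positions $j$ with
$\min(j,r-j)\geq r/4$. By Steinberg's tensor product theorem, reducing the
coefficient $\langle\lam,\beta^\vee\rangle$ modulo $p$ does not increase the
dimension of the corresponding irreducible $\SL_r$-module. So Proposition
\ref{typeA} accounts for the terms with $3r/4<i<r$, and also for $i=r$ if
$\beta_r=\beta$.

The coefficient of $\al_r^\vee$ in $\beta^\vee$ is $1$ or $2$, so we may take
$\beta_r=\beta$ if $p>2$. If $p=2$ we take $\beta_r=\al_r$. Then $b_r\leq1$, and
$b_r=1$ forces the Weyl group orbit of $\lam$ to have at least $2^{r-1}$
elements. This proves (\ref{eta}).

2) By homogeneity, (\ref{coarse}) follows from (\ref{eta}) and the inequality
$\eta(x,y)\gg\log(1+x)\log(1+y)$ for $x\geq0$, $y\geq1$. If $x\leq1$, then
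$\eta(x,y)\geq x\log(1+y)$. Otherwise we may assume by symmetry that
$1\leq x\leq y$, and then
$$\eta(x,y)\gg x\log(ey/x)\gg(\log ex)^2\log(ey/x)\geq\log(ex)\log(ey).
\qedhere$$
\end{proof}

Near the ends of the diagram no constant factor is lost.

\begin{lemma}\label{fine}
Let $r\geq9$, and let $k,B$ be positive integers with $(2k+1)(B+1)\leq r/2$. Then
$$\log\dim L(\lam)\geq\sum_{i:\,w_i\leq k}w_i\log\binom{b_i+B}{B}.$$
\end{lemma}

\begin{proof}
Apply (\ref{window}) to the subgroup $\SL_{\lfloor r/2\rfloor}$ on the first
nodes of the diagram. In type $A$, use its direct product with the
corresponding subgroup on the last nodes, numbered backwards.
\end{proof}

We also need upper bounds for dimensions.

\begin{lemma}\label{upper}
{\rm (i)} $R_n(\GC)\geq\min(\lfloor n^{1/N}\rfloor,p)^r$.

{\rm (ii)} Let $r\geq9$ and $0<M\leq r^2$. If $\sum w_ia_i\leq M$, and $a_i=0$
whenever $w_i>r/2$, then $\log\dim L(\lam)\leq\frac M2\log(52r^2/M)$.
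\end{lemma}

\begin{proof}
Weyl's formula gives $\dim L(\lam)\leq(1+\max a_i)^N$, whence (i). In (ii),
$L(\lam)$ is a subquotient of a tensor product of at most $M$ copies of the
natural module and its dual. The natural module has dimension at most $3r$. So
the $(\dim L(\lam))^2$ linearly independent matrix coefficients of $L(\lam)$
are polynomials of degree at most $M$ in at most $18r^2$ functions on $\GC$.
By (\ref{binom}),
$2\log\dim L(\lam)\leq\eta(M,18r^2)\leq M\log(19er^2/M)$.
\end{proof}

\section{Counting restricted representations}

\subsection{The order of magnitude}
We use the inequality
\begin{equation}\label{sinh}
\prod_{w\geq1}\Bigl(1+\frac{x^2}{w^2}\Bigr)=\frac{\sinh\pi x}{\pi x}\leq e^{\pi x}
\qquad(x>0).
\end{equation}
Let $1\leq k\leq r$ and $s:=2C/(k\log(er/k))$. Each integer occurs at most
twice among the $w_i$, so (\ref{coarse}) gives
\begin{equation}\label{zeta}
\sum_\lam(\dim L(\lam))^{-s}\leq\prod_{i=1}^r\sum_{b\geq0}
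\Bigl(1+\frac{w_ib}k\Bigr)^{-2}
\leq\prod_{w\geq1}\Bigl(1+\frac{2k^2}{w^2}\Bigr)^2\leq e^{9k}.
\end{equation}
Writing $R_n=R_n(\GC)$, we deduce that
\begin{equation}\label{rankin}
\log R_n\leq\frac{2C\ell}{k\log(er/k)}+9k.
\end{equation}

\begin{proof}[Proof of Theorem \ref{main1}(i)]
A nontrivial representation has degree at least $r+1$, so $\ell\geq\log(r+1)$.

1) Let $\ell\leq r^2$. Then $1\ll\Psi\leq r$, where $\Psi=\Psi(\ell)$. For
$k=\max(1,\Psi)$ we have $k^2\leq2\ell$, so
$\log(er/k)\geq\frac12\log(er^2/\ell)$. Hence (\ref{rankin}) gives
$\log R_n\ll\Psi$.

For the lower bound put $j:=\lfloor\Psi/9\rfloor$. If $j\geq1$, then $r\geq9$,
and we apply Lemma \ref{upper}(ii) with $M=\Psi^2/81$ to the $2^j$ subsums of
$\om_1+\dots+\om_j$. Since $\log(r^2/\Psi^2)\leq2\log(er^2/\ell)$, each of them
satisfies
$$\log\dim L(\lam)\leq\frac{\ell}{162}\bigl(2+\log(52\cdot81)\bigr)<\ell.$$
So in all cases $R_n\geq\max(2,2^j)$, and $\log R_n\gg\Psi$.

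2) Let $\ell>r^2$. The upper bound follows from (\ref{rankin}) with $k=r$ and
from $R_n\leq p^r$. The construction in 1), with $r^2$ in place of $\ell$,
gives $R_n\geq\max(2,2^{\lfloor r/9\rfloor})$. As $N\asymp r^2$, this is the
required lower bound if $n<2^N$. If $n\geq2^N$, use Lemma \ref{upper}(i).
\end{proof}

\subsection{The small range: $\log n=o(r^2)$}
We identify a $p$-regular partition with its sequence of multiplicities
$a_1,a_2,\ldots\in\{0,\dots,p-1\}$. Its size is $\sum ia_i$.

\begin{lemma}\label{part}
As $M\to\infty$, the number of $p$-regular partitions of size at most $M$ is
$\exp((c_p+o(1))\sqrt M)$, uniformly in $p$. The same holds for those with all
parts at most $k$, provided that $k/\sqrt M\to\infty$.
\end{lemma}

\begin{proof}
For fixed $p$ the first statement is classical, see \cite{Ha}. For unrestricted
partitions it holds with the Hardy--Ramanujan constant
$\pi\sqrt{2/3}=\lim c_p$. Uniformity follows, since the count increases with $p$.

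For any $t>0$, the number of partitions of size at most $M$ with all parts
greater than $k$ is at most $e^{tM}\prod_{i>k}(1-e^{-ti})^{-1}$. For
$t=\gam/\sqrt M$ with $\gam>0$ fixed, the logarithm of this bound is
$tM+O(e^{-tk}/t)=(\gam+o(1))\sqrt M$. So that number is $e^{o(\sqrt M)}$, and
the second statement follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}(ii)]
Put $\Lambda:=\frac12\log(r^2/\ell)$. Then $r$, $\Lambda$ and $m=\ell/\Lambda$
tend to infinity, and $r/\sqrt m=e^\Lambda\sqrt\Lambda$.

1) Fix $0<\gam<1$ and put $M:=(1-\gam)m$. Then
$\frac M2\log(52r^2/M)\sim(1-\gam)\ell$, so eventually all weights in Lemma
\ref{upper}(ii) are counted by $R_n$. We obtain such a weight from each
$\kappa$-tuple of $p$-regular partitions of size at most $M/\kappa$ with parts
at most $r/2$, using both ends of the diagram in type $A$. Lemma \ref{part}
gives $\log R_n\geq(c_p+o(1))\sqrt{\kappa M}$. Now let $\gam\to0$.

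2) For the upper bound put
$$K:=\lceil\Lambda\rceil^4,\qquad k:=\lfloor K\sqrt m\rfloor,\qquad
B:=\lfloor r/(4k+2)\rfloor-1,$$
so that $\log(B/K)\sim\Lambda$. Let $\dim L(\lam)\leq n$. Write $b=b'+b''$,
where $b'_i=b_i$ if $w_i\leq k$ and $b_i\leq K$, and $b'_i=0$ otherwise. We have
\begin{equation}\label{linear}
\log\binom{a+B}B\geq a\log(B/K)\qquad(0\leq a\leq K).
\end{equation}
So Lemma \ref{fine} gives $\sum w_ib'_i\leq(1+o(1))m$. Thus $b'$ is a
$\kappa$-tuple of $p$-regular partitions of total size at most $(1+o(1))m$. By
Lemma \ref{part} and the concavity of the square root, there are at most
$\exp((c_p+o(1))\sqrt{\kappa m})$ possibilities for $b'$.

3) It remains to show that there are $e^{o(\sqrt m)}$ possibilities for $b''$.
Apply (\ref{coarse}) with $k_1:=K^{1/4}\sqrt m$ in place of $k$. As
$\log(er/k_1)\sim\Lambda$, we get
$$\sum_i\log(1+w_ib''_i/k_1)\ll m/k_1=o(\sqrt m).$$
So it suffices to bound the sum of $\prod_i(1+w_ib''_i/k_1)^{-2}$ over all $b''$.
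If $w_i\leq k$, then $b''_i=0$ or $b''_i>K$. Hence by (\ref{sinh}) this sum is at
most
$$\prod_{w\leq k}\Bigl(1+\frac{k_1^2}{Kw^2}\Bigr)^2
\prod_{w>k}\Bigl(1+\frac{2k_1^2}{w^2}\Bigr)^2
\leq\exp\Bigl(\frac{2\pi k_1}{\sqrt K}+\frac{4k_1^2}k\Bigr)=e^{o(\sqrt m)}.
\qedhere$$
\end{proof}

\subsection{The large range: $\log n\geq r^2\log2r$}
Here we bound the average dimension over a set of weights. Let $\XC$ be a
nonempty set of restricted weights. Their differentials are distinct points of
$\mathfrak h^*$. Let $I$ be the ideal of these points in the polynomial ring
$S=U(\mathfrak h)$, and let $\mathrm{gr}\,I$ be the ideal spanned by the
top-degree forms of elements of $I$. Then $A:=S/\mathrm{gr}\,I$ has dimension
$|\XC|$. Since $H_\al^p-H_\al\in I$, we have $H_\al^p=0$ in $A$.

For a tuple $t=(t_\al)_{\al>0}$ of non-negative integers, write
$|t|=\sum t_\al$, $t!=\prod t_\al!$ and $H^t=\prod H_\al^{t_\al}$. Define $X^t$
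and $Y^t$ likewise, in a fixed order.

\begin{lemma}\label{shap}
For every $t$,
$$\sum_{\lam\in\XC}\dim L(\lam)\geq\dim(H^tA)\prod_{\al>0}(t_\al+1).$$
\end{lemma}

\begin{proof}
We may assume that $H^tA\neq0$, so that all $t_\al<p$. Let
$\theta:U(\mathfrak g)\to S$ be the projection along
$\sum_\al(Y_\al U(\mathfrak g)+U(\mathfrak g)X_\al)$. Filter $U(\mathfrak g)$ by
giving the root vectors degree $1$ and $\mathfrak h$ degree $2$. By the PBW
theorem, the associated graded algebra is the enveloping algebra of a Lie
algebra with the same basis, in which $[X_\al,Y_\al]=H_\al$ and all other pairs
of basis elements commute. There the projection of $X^kY^j$ is $k!\,H^k$ if $j=k$
and $0$ otherwise. Hence, for the ordinary degree on $S$, the polynomial
$\theta(X^kY^k)$ is $k!\,H^k$ plus terms of lower degree, while
$\deg\theta(X^kY^j)<(|j|+|k|)/2$ for $j\neq k$.

Choose a graded subspace $T\subseteq S$ that multiplication by $H^t$ maps
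isomorphically onto $H^tA$. Let $v$ be the sum of highest weight vectors
$v_\lam$ in $\bigoplus_{\lam\in\XC}L(\lam)$. It suffices to show that a relation
$\sum_{j\leq t}Y^js_jv=0$ with $s_j\in T$ forces all $s_j=0$. Here $j\leq t$ is
meant componentwise.

Suppose not, and choose $k$ with $s_k\neq0$ and $|k|/2+\deg s_k$ maximal.
Applying $X^k$ and taking the coefficient of each $v_\lam$, we find
$\sum_j\theta(X^kY^j)s_j\in I$. The terms with $j\neq k$ have degree less than
$|k|+\deg s_k$. So $k!\,H^ks\in\mathrm{gr}\,I$, where $0\neq s\in T$ is the
top-degree form of $s_k$. As $k!\neq0$ in $\FF$ and $k\leq t$, we get $H^ts=0$
in $A$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}(iii)]
Put $E:=\sqrt{\ell\log2r}$. If $\ell<r^2\log2r$, then $2\ell/h\ll E$, and
$\log R_n\ll E$ by part (i). So let $\ell\geq r^2\log2r$, whence
$r\log2r\leq E$. Lemma \ref{upper}(i) gives
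$$\min(2\ell/h-r\log2,\ r\log p)\leq\log R_n\leq r\log p.$$
Both assertions will therefore follow from $\log R_n\leq2\ell/h+O(E)$.

1) Let $\dim L(\lam)\leq n$. We have $1+b_i\leq(r/w_i)(1+w_ib_i/r)$ and
$\sum\log(r/w_i)\leq2r$. So by (\ref{coarse}) with $k=r$, the integers
$j_i:=\lceil\log_2(1+b_i)\rceil$ have sum $O(\ell/r)$. By (\ref{binom}) there are
$e^{O(\sqrt\ell)}$ such sequences $(j_i)$. Fix one that occurs, and let $\XC$ be
the set of all corresponding $\lam$ with $\dim L(\lam)\leq n$. It suffices to
prove that $\log|\XC|\leq2\ell/h+O(E)$.

2) Let $A$ be the algebra attached to $\XC$, and let $A'$ be a nonzero quotient
of $A$. Let $\nu_\al$ be the least integer with $H_\al^{\nu_\al}=0$ in $A'$. Put
$\Pi(A'):=\min\prod_{\beta\in\mathcal B}\nu_\beta$, the minimum being over the
sets $\mathcal B$ of $r$ positive roots for which the $H_\beta$ form a basis of
$\mathfrak h$. Then
\begin{equation}\label{Pi}
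\dim A'\leq\Pi(A')\leq\prod_{\al>0}\nu_\al^{2/h}.
\end{equation}
The first inequality is clear. For the second, take the geometric mean over the
Weyl group translates of the set of simple roots, identifying $\al$ with $-\al$.
Each orbit of roots has $h$ times as many elements as it has simple roots, so
each $\nu_\al$ receives the exponent $2/h$.

Since $H_{\beta_i}$ takes at most $2^{j_i}$ values on $\XC$, its $2^{j_i}$-th
power vanishes in $A$. Thus $\log\Pi(A)\ll\ell/r$.

3) Put $K:=e^{E/r}$ and, given $A'$, let $t_\al:=\lfloor\nu_\al/(rK)\rfloor$.
Suppose that $\dim H^tA'<\frac12\dim A'$. Coranks are subadditive under
composition, so for some $\al$ the quotient $A'':=A'/H_\al^{t_\al}A'$ has
dimension at least $(\dim A')/2N$. Express $H_\al$ in a basis attaining
$\Pi(A')$. Then $\nu_\al\leq r\nu_\beta$ for some $H_\beta$ that occurs in this
expression. Exchanging $\beta$ for $\al$ gives
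$$\Pi(A'')\leq\Pi(A')\,t_\al/\nu_\beta\leq\Pi(A')/K.$$

Starting from $A$, this step can be repeated at most $q:=\log\Pi(A)/\log K$
times. We therefore reach a quotient $A'$ with $\dim H^tA'\geq\frac12\dim A'$
and $\dim A'\geq|\XC|/D$, where $D:=(2N)^q$. Note that
$\log D\ll(\ell/E)\log2r=E$. Since $\dim H^tA\geq\dim H^tA'$, Lemma \ref{shap}
yields
$$|\XC|\,n\geq\frac{|\XC|}{2D}\prod_{\al>0}\frac{\nu_\al}{rK}.$$
Combining this with (\ref{Pi}), we obtain
$$|\XC|\leq D\dim A'\leq D\,(2Dn)^{2/h}(rK)^r=n^{2/h}e^{O(E)}.\qedhere$$
\end{proof}

\subsection{Consequences}

\begin{proof}[Proof of Corollary \ref{expo}]
For (i), use Theorem \ref{main1}(i) if $\ell\leq r^2$ and Theorem
\ref{main1}(iii) otherwise.

For (ii), let $r$ be large. The function $\ell\log(er^2/\ell)$ increases on
$(0,r^2]$. So by Theorem \ref{main1}(i) there is an absolute $C_1$ such that
$\log R_n\leq\ell/(2\log r)$ whenever $\ell\geq C_1\log r$. As $1/2<\log2$, we
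may assume that $\ell<C_1\log r$.

Let $M$ be the largest value of $\sum w_ib_i$ among the weights counted by
$R_n$; we may assume $M\geq1$. By (\ref{coarse}) with $k=1$, we have $M=O(1)$.
Lemma \ref{fine}, with $k=M$ and $B\gg r$, then gives $n\gg r^M$.

Bounding partitions by compositions, we see that $R_n$ is at most the
coefficient of $x^M$ in $(1-x)^{\kappa-1}(1-2x)^{-\kappa}$. In types $B$, $C$,
$D$ this is $2^M$. Together with $R_{2r+1}\geq2$, this proves the claim for
these types. In type $A$ the coefficient is $(M+2)2^{M-1}$. If $M\geq2$, this is
at most $(\sqrt8)^M$, and we are done since $\sqrt8<3$. If $M=1$, then $R_n=3$
and $n\geq r+1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{finite}]
By Steinberg's theorems, the irreducible $\FF G$-modules correspond to
$f$-tuples of restricted weights, and the degrees multiply. In degree at most
$n$, at most $j$ entries are nonzero. So $R_n(G)\leq\binom fjT$, where $T$ counts
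the $j$-tuples of degree at most $n$. Clearly $T\leq p^{rj}$, and
$T\leq n^se^{9kj}$ by (\ref{zeta}). Choosing $k$ as in the proof of Theorem
\ref{main1}(i) for $n^{1/j}\geq d_0$, we get $\log T\ll j\Psi(\ell/j)$.
Conversely, $R_n(G)\geq\binom fj$ and $R_n(G)\geq R_{n^{1/j}}(\GC)^j$, and Theorem
\ref{main1}(i) applies to the latter.
\end{proof}

\section{Symmetric and alternating groups}

Let $\tilde\SSS_r$ be a double cover of $\SSS_r$. Its irreducible modules are
the $\SSS_r$-modules $D^\mu$, for $p$-regular $\mu\vdash r$, and, if $p>2$, the
spin modules. We recall three known results. Let $V=\FF^d$ with $d\geq r$.

(a) \cite[Theorem 5.1]{GLT} For $r\geq5$, every irreducible $\FF\SSS_r$-module
$D$ is of the form $D^\mu$ or $D^\mu\otimes\mathrm{sgn}$ with
$\dim D\geq2^{(r-\mu_1)/2}$.

(b) \cite[Chapter 6]{Gr} Let $D=D^\mu$, and let $\lam$ be the conjugate of
$\mu$. The $(1^r)$-weight space of $L(\lam)$ is $M:=D\otimes\mathrm{sgn}$, and
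$L(\lam)$ is a quotient of $V^{\otimes r}\otimes_{\SSS_r}M$.

(c) \cite{BK} Let $p>2$. The Sergeev superalgebra $\mathcal Y_r$ is generated by
$\SSS_r$ and odd anticommuting elements $\xi_1,\dots,\xi_r$ of square $1$, which
$\SSS_r$ permutes. Its irreducible supermodules $M(\lam)$ are labeled by the
restricted $p$-strict partitions $\lam\vdash r$, that is, those with
\begin{equation}\label{strict}
\lam_i-\lam_{i+1}\in\begin{cases}\{0,\dots,p-1\}&\text{if }p\mid\lam_{i+1},\\
\{1,\dots,p\}&\text{if }p\nmid\lam_{i+1}.\end{cases}
\end{equation}
Here $M(\lam)$ is the $(1^r)$-weight space of the irreducible $Q(d)$-supermodule
with highest weight $\lam$, and the latter is a quotient of
$(\FF^{d|d})^{\otimes r}\otimes_{\mathcal Y_r}M(\lam)$. Restricting to $\GL_d$,
we see that $L(\lam)$ is a composition factor of
$V^{\otimes r}\otimes_{\SSS_r}M(\lam)$. Also, $\mathcal Y_r$ is the graded tensor
product of the twisted group algebra of $\SSS_r$ and a Clifford algebra on $r$
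generators. This attaches to each irreducible spin module $D$ some
$M=M(\lam)$ with $\dim M\leq2^{r/2+2}\dim D$, and each $\lam$ arises at most twice.

\begin{lemma}\label{weight}
Let $D$ and $\lam$ be as in {\rm (b)} or {\rm (c)}, and let $\nu$ be a weight of
$L(\lam)$. In case {\rm (c)}, assume that $\nu$ has at most $r/2-2$ nonzero
entries. Then $\dim L(\lam)_\nu\leq\dim D$.
\end{lemma}

\begin{proof}
The $\nu$-weight space of $V^{\otimes r}\otimes_{\SSS_r}M$ is dual to the fixed
space $F_\nu$ of the Young subgroup $\SSS_\nu$ on the right module $M^*$. This
settles case (b).

In case (c), let $i\neq j$ lie in one orbit of $\SSS_\nu$. If both $v$ and
$v\xi_j$ lie in $F_\nu$, then applying the transposition $(i\,j)$ gives
$v\xi_j=v\xi_i$. As $(\xi_i-\xi_j)^2=2$, this forces $v=0$. So the sum
$F_\nu+F_\nu\xi_j$ is direct, and it is fixed by the stabilizer of $j$ in
$\SSS_\nu$. Thus splitting one point off an orbit at least doubles the dimension
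of the fixed space. It takes at least $r/2+2$ such steps to reach the trivial
group, so $\dim F_\nu\leq2^{-r/2-2}\dim M\leq\dim D$.
\end{proof}

\begin{propo}\label{symup}
If $\ell\leq r\log r$ and $\ell/\log r\to\infty$, then
$$\log R_n(\tilde\SSS_r)\leq(c_p+o(1))\sqrt m.$$
\end{propo}

\begin{proof}
Again let $\Lambda=\frac12\log(r^2/\ell)$, so that $m=\ell/\Lambda$. Now
$(\frac12-o(1))\log r\leq\Lambda\leq\log r$, so $m\to\infty$ and $m\ll r$. Put
$$d_1:=\Bigl\lfloor\frac r{\log^2r}\Bigr\rfloor,\quad K:=\lceil\log^4r\rceil,\quad
k:=\lfloor K\sqrt m\rfloor,\quad B:=\Bigl\lfloor\frac{d_1}{2k+1}\Bigr\rfloor-1.$$
Then $\log(B/K)\sim\Lambda$. To each irreducible $D$ with $\dim D\leq n$ we will
attach a $p$-regular partition $(a_i)$ of size at most $r$, each arising at most
three times, such that
\begin{equation}\label{two}
\sum_iia_i\leq20\ell,\qquad
\sum_{i\leq k}i\log\binom{a_i+B}B\leq(1+o(1))\ell.
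\end{equation}

1) Suppose that $\ell\geq r/20$. Take $\lam$ as in (b) or (c), and let $a_i$ be
the residue of $\lam_i-\lam_{i+1}$ modulo $p$. In each case $(a_i)$ determines
$\lam$; in case (c) this follows from (\ref{strict}) by descending induction on
$i$. Also $\sum ia_i\leq r\leq20\ell$.

Consider the $\GL_{d_1}$-submodule generated by a highest weight vector of
$L(\lam)$. Its weights $\nu$ satisfy $\nu_i=\lam_i$ for $i>d_1$, so there are at
most $(r+1)^{d_1}=e^{o(\ell)}$ of them. In case (c), the parts $1$ and $2$ are
not repeated in $\lam$, so $\nu$ has at most $\max(d_1,r/3+2)$ nonzero entries.
Lemma \ref{weight} now gives $\dim L(\lam_1,\dots,\lam_{d_1})\leq ne^{o(\ell)}$.
Steinberg's tensor product theorem and (\ref{window}) yield (\ref{two}).

2) Suppose that $\ell<r/20$. Lifts of disjoint transpositions anticommute on a
spin module, so spin modules have dimension at least $2^{\lfloor r/4\rfloor}>n$.
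By (a), after tensoring with $\mathrm{sgn}$ if necessary, $D=D^\mu$ with
$r-\mu_1\leq3\ell$. Let $a_i$ be the multiplicity of $i$ in
$(\mu_2,\mu_3,\dots)$, so that $\sum ia_i\leq3\ell$. The conjugate $\lam$ of
$\mu$ has $\lam_i-\lam_{i+1}=a_i$ for $i\leq k$. Moreover, at least
$r/2\geq(2k+1)B$ entries of $\bar\lam=(\lam_{k+2},\dots,\lam_d)$ equal $1$.

We apply Theorem \ref{char} with $d$ large. For $|u|\leq k$ choose disjoint sets
$E'_u$ with
$$|E'_u|=B+\sum_{i\leq k,\ u\in U_i}a_i.$$
Choose distinct elements $e_u$, $u\in U_{k+1}$, outside $E':=\bigcup E'_u$. Let
$E_u:=E'_u\cup\{e_u\}$ for $u\in U_{k+1}$, and $E_u:=E'_u$ otherwise. All
permutations of $\bar\lam$ are weights of $L(\bar\lam)$. So there is a monomial
$x^\tau$ in the variables indexed by $J\setminus E'$ such that
$\chi_{\bar\lam}(x_J)$ contains $x^\tau\prod_{e\in T}x_e$ for every
$T\subseteq E'$ of size $(2k+1)B$.

By Theorem \ref{char}, the coefficient of
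$x^\tau\prod_ux_{e_u}^{\lam_{k+1}}\prod_{e\in E'}x_e$ in $\chi_\lam$ is at least
the number of ways to split every $E'_u$ into labeled subsets, one of size $B$
and one of size $a_i$ for each $i\leq k$ with $u\in U_i$. This number is at least
$\prod_{i\leq k}\binom{a_i+B}B^i$. Now Lemma \ref{weight} gives (\ref{two}).

3) It remains to count the solutions of (\ref{two}). Write $a=a'+a''$, where
$a'_i=a_i$ if $i\leq k$ and $a_i\leq K$, and $a'_i=0$ otherwise. By
(\ref{linear}) and Lemma \ref{part}, there are at most
$\exp((c_p+o(1))\sqrt m)$ possibilities for $a'$. By the first inequality in
(\ref{two}) and $\ell\leq m\log r$, the number of nonzero entries of $a''$ is at
most
$$20\ell/k+\sqrt{40\ell/K}\ll\sqrt m/(\log r)^{3/2}.$$
The position and the value of each such entry are at most $r$. So there are
$e^{o(\sqrt m)}$ possibilities for $a''$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
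1) The hypotheses of the first assertion force $r\to\infty$. For $r\geq8$,
Clifford theory gives
$$\tfrac12R_n(\SSS_r)\leq R_n(G)\leq2R_{2n}(\tilde\SSS_r)$$
for a suitable double cover. So the upper bound follows from Proposition
\ref{symup}.

For the lower bound, fix $0<\gam<1$ and put $M:=(1-\gam)m$. As $n\leq\sqrt{r!}$,
we have $m\leq(1+o(1))r$. Let $\bar\mu$ be a $p$-regular partition of size $j$,
$1\leq j\leq M$, with parts at most $\gam r/2$. For large $r$, the partition
$\mu:=(r-j,\bar\mu)$ is $p$-regular. Counting standard tableaux gives
$$\dim D^\mu\leq\binom rj\sqrt{j!}\leq(er^2/j)^{j/2}\leq(er^2/M)^{M/2}
=n^{1-\gam+o(1)}.$$
Now apply Lemma \ref{part} and let $\gam\to0$.

2) The second assertion says that
$\max_G\log R_n(G)\sim c_p\sqrt{2\ell/\log\ell}$. If $r$ is least with
$n\leq\sqrt{r!}$, then $r\sim2\ell/\log\ell$ and $m\sim2\ell/\log\ell$. So 1)
gives the lower bound.

For the upper bound we may assume that $r\to\infty$, since $R_n(G)$ is bounded
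for bounded $r$. Replacing $n$ by $\min(n,\sqrt{r!})$, we may also assume that
$n\leq\sqrt{r!}$. Then $\log(r^2/\ell)\geq(1-o(1))\log\ell$, so
$m\leq(2+o(1))\ell/\log\ell$. If $\ell\geq\log r\log\ell$, we are done by 1).
Otherwise apply 1) with the larger value $\log r\log\ell$ in place of $\ell$.
This gives $\log R_n(G)\ll\sqrt{\log\ell}$, which suffices.
\end{proof}

\end{document}
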